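\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem*{prob}{Problem}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\qlb}{\overline{\mathbb Q}_\ell}
\newcommand{\flb}{\overline{\mathbb F}_\ell}
\newcommand{\Ww}{\mathscr W}
\newcommand{\Kk}{\mathscr K}
\newcommand{\Xx}{\mathscr X}
\newcommand{\Pp}{\mathscr P}
\newcommand{\We}{\mathsf W}
\newcommand{\In}{\mathsf I}
\newcommand{\s}{\sigma}
\newcommand{\g}{\gamma}
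\newcommand{\e}{\varepsilon}
\newcommand{\La}{\Lambda}
\newcommand{\bs}{\backslash}
\newcommand{\wt}{\widetilde}

\title[Distinguished $\ell$-modular representations of $\GL_n(F)$]
{Cuspidal and generic $\ell$-modular representations of $\GL_n(F)$
distinguished by a Galois involution, in any residual characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Cuspidal representations, generic representations, distinction,
lifting, modular representations, gamma factors}
\subjclass[2010]{22E50, 11F70}

\begin{document}

\begin{abstract}
Let $F/F_0$ be any separable quadratic extension of non-Archimedean local
fields, of residual characteristic $p$, and let $\ell\neq p$ be a prime.
For odd $\ell$, we prove that a cuspidal $\ell$-modular representation of
$\GL_n(F)$ is $\GL_n(F_0)$-distinguished exactly when it has a distinguished
$\ell$-adic lift, and we read this property off its supercuspidal support.
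Kurinczuk, Matringe and S\'echerre obtained the lifting theorem for $p\neq2$.
We then classify all distinguished generic $\ell$-modular representations,
for every $p$ and every $\ell\neq p$. Finally, we show that the lifting theorem
fails for inner forms of $\GL_n(F)$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Let $F/F_0$ be a separable quadratic extension of non-Archimedean local fields,
with non-trivial automorphism $\s$ and residual characteristic $p$.
We allow $p=2$, and we allow $F$ itself to have characteristic $2$.
Put $G_n=\GL_n(F)$ and $H_n=\GL_n(F_0)$. A smooth representation of $G_n$ is
\emph{distinguished} if it has a non-zero $H_n$-invariant linear form.
It is \emph{$\s$-self-dual} if it is isomorphic to $\pi^\dagger=\pi^{\vee\s}$.
Fix a prime $\ell\neq p$. This article solves the following problem.

\begin{prob}
Determine the distinguished generic irreducible $\flb$-representations of $G_n$,
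and in particular the cuspidal ones.
\end{prob}

\subsection{}
For complex representations of $p$-adic groups the answer is known.
A distinguished irreducible representation is $\s$-self-dual \cite{Fl}.
A cuspidal one is distinguished if and only if its Langlands parameter is
conjugate-orthogonal (\cite{Ka,AKT}, \cite{GR} Theorem 6.2).
Matringe \cite{Ma} classified the generic ones.

Over $\flb$, supercuspidal representations were treated by S\'echerre \cite{Se}
for $p\neq2$, and by Cui, Lanard and Lu \cite{CLL} for odd $\ell$ and $F$ of
characteristic different from $2$. The article \cite{CLL} also settles the case $n=2$.
For cuspidal representations and $p\neq2$, Kurinczuk, Matringe and S\'echerre
\cite{KMS1,KMS2} proved that distinction is equivalent to the existence of a
distinguished lift if $\ell\neq2$, and to $\s$-self-duality if $\ell=2$.
They reduce to finite groups by type theory, and this reduction needs $p\neq2$.

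\subsection{}
Our first theorem removes the assumption on $p$. Write $\nu=|\det|_F$.

\begin{theo}\label{A}
Let $\ell$ be odd and let $\pi$ be a cuspidal $\flb$-representation of $G_n$.
The following conditions are equivalent.
\begin{enumerate}
\item $\pi$ is distinguished.
\item $\pi$ has a distinguished lift to $\qlb$.
\item $\pi$ has a $\s$-self-dual lift, and all its $\s$-self-dual lifts are
distinguished.
\end{enumerate}
If $\pi$ is not supercuspidal and $\rho$ lies in its supercuspidal support,
they are also equivalent to:
\begin{enumerate}
\item[(4)] $\pi$ is $\s$-self-dual, every $\s$-self-dual $\rho\nu^i$ is
distinguished, and no $\rho\nu^{i+1/2}$ is distinguished $(i\in\ZZ)$.
\end{enumerate}
\end{theo}

As $\ell=2$ forces $p\neq2$, this theorem and \cite{KMS2} together cover all
pairs $(p,\ell)$.

\subsection{}\label{introgen}
For a cuspidal $\rho$, let $e(\rho)$ be the least $i\geq1$ with
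$\rho\nu^i\simeq\rho$. Put $f(\rho)=e(\rho)$ if $e(\rho)>1$, and $f(\rho)=\ell$
otherwise. For $1\leq a<f(\rho)$, let $\St_a(\rho)$ be the generic subquotient of
$\rho\nu^{(1-a)/2}\times\dots\times\rho\nu^{(a-1)/2}$.
Every generic irreducible $\flb$-representation is a product
$\delta_1\times\dots\times\delta_t$ of such representations with pairwise unlinked
segments, uniquely up to order (\cite{MS1} Theorem 9.10).

\begin{theo}\label{B}
Let $\ell\neq p$ be any prime.
\begin{enumerate}
\item The generic representation $\delta_1\times\dots\times\delta_t$ is
distinguished if and only if there is an involution $i\mapsto i'$ of the indices
such that $\delta_{i'}\simeq\delta_i^\dagger$ for all $i$, and $\delta_i$ is
distinguished whenever $i'=i$.
\item Let $\rho$ be cuspidal and $a<f(\rho)$. For odd $a$, the representation
$\St_a(\rho)$ is distinguished if and only if $\rho$ is. For even $a$, it is
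distinguished if and only if $\rho$ is $\s$-self-dual and
\begin{itemize}
\item either $\rho$ is not distinguished,
\item or $\rho\nu\simeq\rho$ and $\rho\nu^{1/2}$ is distinguished.
\end{itemize}
\end{enumerate}
\end{theo}

The last alternative has no complex analogue. It shows that the lifting theorem
does not extend to generic representations. Indeed, if $\ell$ is odd and the residue
field of $F_0$ has cardinality $1$ mod $\ell$, then $\St_2(1)$ is distinguished,
as observed in \cite{CLL}, while none of its lifts is.
For $\ell=2$, only $a=1$ occurs, so Theorem \ref{B} extends the second main
theorem of \cite{KMS2} as follows.

\begin{coro}
A generic irreducible $\overline{\mathbb F}_2$-representation of $G_n$ is
distinguished if and only if it is $\s$-self-dual.
\end{coro}

\subsection{}
Let us describe the proofs. From \cite{KMS2} we take the idea of excluding a
representation by showing that a Rankin--Selberg $\g$-factor equals both $1$ and
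$-1$. There, the value $1$ comes from a finite field version of a theorem of Ok
\cite{Ok}. Here we prove the modular version of Ok's theorem over $F$ itself,
by Fourier inversion on the mirabolic subgroup (Section \ref{S4}).
Combined with Ok's converse theorem, it shows that a $\s$-self-dual lift of a
distinguished cuspidal representation is distinguished, because the relevant
$\ell$-adic $\g$-factors are signs congruent to $1$.
We then construct such a lift on the Galois side (Section \ref{S3}).
The facts about complex representations that we need are known for $p$-adic
fields. Section \ref{S5} proves them in every characteristic.

For Theorem \ref{B} we follow the plan of \cite{Ma}. The modular difficulties lie
in the representations $\St_a(\rho)$. To handle them we use Theorem \ref{A} and
a $p$-adic version of the class $\mathscr C(H)$ of \cite{KMS2}.

\subsection{}
At the end of their introduction, the authors of \cite{KMS2} suggest that the lifting
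theorem might hold for all involutions of inner forms of $\GL_n(F)$.
Section \ref{S7} gives a counterexample, for a Galois involution.
We do not treat the other involutions of the split group, nor non-generic
representations.

\section{Notation}

\subsection{}
The coefficient field $R$ is $\CC$, $\qlb$ or $\flb$, and we fix an isomorphism
$\CC\simeq\qlb$. Let $q,q_0$ be the residual cardinalities of $F,F_0$.
We use the positive square root of $q$ and its reduction, so that $\nu^{1/2}$
restricts on $H_n$ to $\nu_0=|\det|_{F_0}$.
Let $\eta$ be the quadratic character of $F_0^\times$ attached to $F$.
A distinguished irreducible representation is $\s$-self-dual and its central
character is trivial on $F_0^\times$ (\cite{Se} Theorem 4.1, where $p$ is
arbitrary). Its contragredient is therefore distinguished too.

Let $N_n$ be the upper unitriangular group, $P_n$ the mirabolic subgroup and
$U_n$ its unipotent radical. We embed $G_m$ in the upper left corner of $G_n$,
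and write $Y^\s=Y\cap H_n$ for a subgroup $Y$.
Fix a non-trivial character $\psi$ of $F$ trivial on $F_0$, so that
$\psi\circ\s=\psi^{-1}$, and view it as a character of $N_n$ in the usual way.

Give the integers of $F_0$ volume $1$, and give $F/F_0$ the dual measure for the
pairing $(a,x)\mapsto\psi(ax)$. The resulting measure on $F$ is self-dual.
Unipotent groups carry product measures, and $H_m$ carries
$\nu_0(h)^{-m}\prod dh_{ij}$. These measures take values in $\ZZ[1/p]$, so
they and their quotients make sense over $R$ (\cite{KM1} \S2.2).

\subsection{}
For a cuspidal representation $\pi$ of $G_n$, restriction to $P_n$ identifies the
Whittaker model $\Ww(\pi,\psi)$ with $\Kk_n=\ind_{N_n}^{P_n}\psi$.
Integral cuspidal $\qlb$-representations have irreducible cuspidal reduction, and
every cuspidal $\flb$-representation lifts (\cite{V1} III.1.1, III.5.10).
A non-supercuspidal cuspidal representation is determined by its supercuspidal
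support, which has the form
$\ell^u(\rho+\rho\nu+\dots+\rho\nu^{e(\rho)-1})$ (\cite{MS1} Theorem 6.14).

\subsection{}
Let $\pi,\tau$ be generic representations of $G_n,G_m$ with $m<n$.
Write $g^*={}^tg^{-1}$, let $w_n$ be the long Weyl element, and put
$\wt W(g)=W(w_ng^*)$ and $w=\diag(1_m,w_{n-m})$.
For $W\in\Ww(\pi,\psi)$ and $W'\in\Ww(\tau,\psi^{-1})$, set
\[
I_j(X,W,W')=\int_{N_m\bs G_m}\int_{\mathrm M_{j,m}(F)}
W\begin{pmatrix}g&&\\x&1_j&\\&&1_{n-m-j}\end{pmatrix}
W'(g)\,\nu(g)^{(m-n)/2}X^{\mathrm{val}\det g}\,dx\,dg .
\]
The $\g$-factor of \cite{JPSS2,KM1} satisfies
\begin{equation}\label{FE}
I_0(q^{-1}X^{-1},w\wt W,\wt W')
=\omega_\tau(-1)^{n-1}\g(X,\pi,\tau)\,I_{n-m-1}(X,W,W').
\end{equation}
For all $m$ and $n$, it is multiplicative and commutes with reduction mod $\ell$
(\cite{KM1} Theorems 4.1 and 3.13). We write $\g(\pi,\tau)$ for its value at
$X=q^{-1/2}$, when defined. In characteristic zero, the $\g$-factor of two cuspidal
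representations of different degrees equals their $\e$-factor, a monomial.
Since $\psi\circ\s=\psi^{-1}$, we have
\begin{equation}\label{pair}
\g(X,\pi,\tau)\,\g(q^{-1}X^{-1},\pi^\dagger,\tau^\dagger)=1,
\quad\text{and likewise for $\e$.}
\end{equation}

\subsection{}
Let $\We_F\supset\In_F$ be the Weil and inertia groups. The Langlands correspondence
preserves local factors of pairs. By \cite{V2}, it induces a bijection between
supercuspidal $\flb$-representations and irreducible $\flb$-representations of
$\We_F$. Moreover, the reduction of the parameter of an integral cuspidal $\wt\pi$
corresponds to the supercuspidal support of the reduction of $\wt\pi$.

An irreducible conjugate-self-dual parameter is conjugate-orthogonal or
conjugate-symplectic, according as its Asai representation contains $1$ or $\eta$
\cite{GGP}. We say that it has \emph{sign} $1$ or $-1$, and write $\sgn(\pi)$ for the
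sign of the parameter of $\pi$. Signs multiply under tensor products.
They are preserved by induction from $E/E_0$ to $F/F_0$ when $E=E_0F$, because
$\mathrm{As}(\Ind V)$ contains $\Ind\mathrm{As}(V)$.

\section{The first main result}\label{S3}

In this section $\ell$ is odd.

\subsection{}
We deduce Theorem \ref{A} from two propositions, whose proofs are postponed to
Sections \ref{S4} and \ref{S5}. Note that a distinguished cuspidal
$\qlb$-representation is integral, as its central character has finite order.

\begin{prop}\label{direct}
\begin{enumerate}
\item The reduction of a distinguished cuspidal $\qlb$-representation is
distinguished.
\item If $\pi,\tau$ are distinguished cuspidal $R$-representations of $G_n,G_m$
with $m<n$, then $\g(\pi,\tau)=1$.
\end{enumerate}
\end{prop}

\begin{prop}\label{complex}
Let $\pi$ be a $\s$-self-dual cuspidal complex representation of $G_n$.
\begin{enumerate}
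\item If $n\geq2$ and $\pi$ is not distinguished, then $\g(\pi,\tau)=-1$ for some
distinguished cuspidal representation $\tau$ of some $G_m$ with $m<n$.
\item $\pi$ is distinguished if and only if $\sgn(\pi)=1$.
\item $\e(1/2,V,\psi)=1$ for every conjugate-orthogonal representation $V$ of $\We_F$.
\end{enumerate}
\end{prop}

\begin{lemm}\label{rigid}
Let $\wt\pi$ be a $\s$-self-dual lift of a cuspidal $\flb$-representation $\pi$.
Then $\pi$ is distinguished if and only if $\wt\pi$ is.
\end{lemm}

\begin{proof}
This is clear for $n=1$, and one direction is Proposition \ref{direct}(1).
If $\wt\pi$ is not distinguished, take $\tau$ as in Proposition \ref{complex}(1).
Its reduction $\bar\tau$ is cuspidal and distinguished, and $\g(\pi,\bar\tau)=-1\neq1$.
By Proposition \ref{direct}(2), $\pi$ is not distinguished.
\end{proof}

\subsection{}
Let $\pi$ be a $\s$-self-dual cuspidal $\flb$-representation of $G_n$.
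Let $\rho$ be a representation of $G_k$ in its supercuspidal support, and put $r=n/k$.
We describe the lifts of $\pi$ by Clifford theory, as in \cite{CHT} \S2.4.4.

The kernel $\In'$ of $\In_F\to\ZZ_\ell(1)$ is normal in $\We_{F_0}$ and has
pro-order prime to $\ell$, so we identify its irreducible representations over
$\qlb$ and $\flb$. Let $\alpha$ be one which occurs in the parameter of $\rho$, and
let $\We_E$ be its stabiliser in $\We_F$. Since $\rho^\dagger\simeq\rho\nu^i$ for some
$i$, there is an $s\in\We_{F_0}\setminus\We_F$ with $\alpha^s\simeq\alpha^\vee$.
The group $\We_{E_0}=\langle\We_E,s\rangle$ contains $\We_E$ with index $2$, and
$E=E_0F$.

Over $\qlb$, the representation $\alpha$ has a unique extension to $\In_E$ whose
determinant has order prime to $\ell$ (\cite{CHT} Lemma 2.4.11). By uniqueness, this
extension is fixed by $\We_E$ and sent to its dual by $s$. Extend it to $\We_E$.
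After an unramified twist, we get a conjugate-self-dual extension $\kappa$ of $\alpha$,
of sign $b$ say. It is integral since its determinant has finite order. Over both
fields,
\[
\Theta(\xi)=\Ind_{\We_E}^{\We_F}(\kappa\otimes\xi)
\]
defines a bijection from the irreducible representations of $\We_E/\In'$ to the
irreducible representations of $\We_F$ containing $\alpha$. It commutes with reduction
and with $\dagger$, and it multiplies signs by $b$.

Let $Q,Q_0$ be the residual cardinalities of $E,E_0$. The irreducible
$\flb$-representations of $\We_E/\In'$ are the unramified characters
$\chi_x:\varpi_E\mapsto x$. Let $\rho_x$ be the supercuspidal representation with
parameter $\Theta(\chi_x)$, and let $\wt\rho_x$ be its lift defined by the Teichm\"uller
lift of $x$, which we also denote by $x$. Then
$\wt\rho_x^{\,\dagger}=\wt\rho_{1/x}$ and $\rho_x\nu^{-1/2}=\rho_{Q^{1/2}x}$,
where $Q^{1/2}=Q_0$ if $E/E_0$ is unramified. Thus $e=e(\rho)$ is the order of $Q$
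mod $\ell$. Only $x=\pm1$ give $\s$-self-dual representations, and
\begin{equation}\label{signs}
\sgn(\wt\rho_1)=b,\qquad
\sgn(\wt\rho_{-1})=\begin{cases}-b&\text{if $E/E_0$ is unramified,}\\
b&\text{if $E/E_0$ is ramified.}\end{cases}
\end{equation}
Taking $\In'$-invariants, we also find
\begin{equation}\label{Lfactor}
L(s,\wt\rho_x,\wt\rho_y^{\,\vee})=(1-xy^{-1}Q^{-s})^{-1}.
\end{equation}

If $r=1$, then $\pi=\rho_{\pm1}$ has a $\s$-self-dual lift, and Theorem \ref{A}
follows from Lemma \ref{rigid}. In particular, $\rho_{\pm1}$ is distinguished if and only
if $\sgn(\wt\rho_{\pm1})=1$.

\subsection{}
Assume from now on that $r=e\ell^u\geq2$. The supercuspidal support of $\pi$ is
$\ell^u\sum_{x\in C}\rho_x$, where $C=\{x:x^e=c\}$ and $c=\pm1$.
Consider the condition
\begin{equation}\label{L}
\begin{array}{l}
\text{either $E/E_0$ is unramified, $e$ is odd and $Q_0^e\equiv-1$ mod $\ell$,}\\
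\text{or $E/E_0$ is ramified and $e$ is even.}
\end{array}
\end{equation}

\begin{lemm}\label{lifts}
If \eqref{L} holds, then $\pi$ has a $\s$-self-dual lift of sign $bc$.
\end{lemm}

\begin{proof}
Any lift of $\pi$ has parameter $\Theta(\xi)$ with $\xi=\Ind_{\We_K}^{\We_E}\theta$,
where $K/E$ is unramified of degree $r$ and $\theta|_{\In_E}$ is a character of order
$\ell^a>1$. An integral parameter of this form corresponds to a lift of $\pi$ exactly when
$\theta(\varpi_E)\equiv c$.

Start from one lift. The restriction of $\xi$ to $\In_E$ is the sum of the
$\theta^{Q^i}$. That of $\xi^\dagger$ is the sum of the $\theta^{-Q_0Q^i}$ if $E/E_0$ is
unramified, and of the $\theta^{-Q^i}$ otherwise.
In the first case $-Q_0$ has odd order mod $\ell^a$, so it is a power of its square $Q$.
In the second case $Q$ has even order in the cyclic group $(\ZZ/\ell^a)^\times$, so $-1$
is a power of $Q$. Hence $\xi^\dagger\simeq\xi\chi_y$ for a unit $y$. Replacing $\xi$ by
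$\xi\chi_{\sqrt y}$ makes it conjugate-self-dual, and then $\theta(\varpi_E)\equiv\pm1$.
A twist by $\chi_z$ with $z^r=-1$ preserves conjugate-self-duality and changes this sign.
So we may assume that $\theta(\varpi_E)\equiv c$.

Choose $s'\in\We_{E_0}\setminus\We_E$ with $\theta^{s'}=\theta^{-1}$. Then
$\We_{K_0}=\langle\We_K,s'\rangle$ contains $\We_K$ with index $2$. The group $\In_{F_0}$
acts trivially on $\In_F/\In'$, whereas $s'$ does not fix $\theta|_{\In_E}$. Thus $K/K_0$
is unramified. The sign of $\theta$ is therefore $\theta(\varpi_{K_0})$, which is congruent
to $c$, hence equal to $c$.
\end{proof}

\subsection{}
Put $S=C\cap\{\pm1\}$ and $S'=Q^{1/2}C\cap\{\pm1\}$. Condition (4) of Theorem \ref{A}
says that $\sgn(\wt\rho_x)$ is $1$ on $S$ and $-1$ on $S'$.

\begin{lemm}\label{twotests}
Suppose that $\pi$ is distinguished. Then:
\begin{enumerate}
\item[(a)] $\prod_{x\in S}\sgn(\wt\rho_x)=1$;
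\item[(b)] if $\sgn(\wt\rho_x)=1$ for all $x\in S$, then $\sgn(\wt\rho_y)=-1$ for all $y\in S'$.
\end{enumerate}
\end{lemm}

\begin{proof}
(a) Otherwise exactly one $x_0\in S$ has sign $-1$. If $k=1$, the central character of
$\pi$ restricts to $\eta$ on $F_0^\times$, which is impossible. If $k\geq2$, Proposition
\ref{complex} gives a distinguished cuspidal $\tau$ of degree less than $k$ with
$\g(\wt\rho_{x_0},\tau)=-1$. Now $\g(\pi,\bar\tau)$ is the reduction of
$\prod_{x\in C}\g(\wt\rho_x,\tau)^{\ell^u}$. For $x\notin S$, the factors at $x$ and $1/x$
cancel by \eqref{pair}. A factor at $x\in S\setminus\{x_0\}$ equals $1$ by Proposition
\ref{direct}. So $\g(\pi,\bar\tau)=-1$, contradicting Proposition \ref{direct}.

(b) Suppose that $y\in S'$ has sign $1$, so that $\rho_y^\vee$ is distinguished.
The factor $\g(X,\pi,\rho_y^\vee)$ is the reduction of
$\prod_{x\in C}\g(X,\wt\rho_x,\wt\rho_y^{\,\vee})^{\ell^u}$.
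At $X=q^{-1/2}$ the $\e$-factors have product $1$, by \eqref{pair} and Proposition
\ref{complex}(3). Put $T=Q^{1/2-s}$, which is a power of $q^{1/2}X$. We have $C=C^{-1}$,
and $yQ^{-1/2}C$ is the group of $e$th roots of unity in $\flb$. So, by \eqref{Lfactor},
the $L$-factors contribute the $\ell^u$th power of
\[
\prod_{x\in C}\frac{1-xyQ^{-1/2}T}{1-x^{-1}yQ^{-1/2}T^{-1}}
=\frac{1-T^e}{1-T^{-e}}=-T^e .
\]
Thus $\g(\pi,\rho_y^\vee)=-1$, again contradicting Proposition \ref{direct}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Each of (1)--(4) implies that $\pi$ is $\s$-self-dual, so we keep the notation above.
Each of (1) and (4) implies (a) and (b). We claim that (a) and (b) imply \eqref{L}.
\begin{itemize}
\item If $e$ is odd, then $S=\{c\}$ and $S'=\{cQ^{e/2}\}$. These two elements have
opposite signs. By \eqref{signs}, $E/E_0$ is unramified and $Q_0^e\equiv-1$.
\item If $e$ is even and $c=1$, then $S=\{\pm1\}$ and $S'$ is empty. By (a) the two signs
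agree, so $E/E_0$ is ramified.
\item If $e$ is even and $c=-1$, then $S$ is empty and $S'=\{\pm1\}$. By (b) the two signs
agree, so $E/E_0$ is ramified.
\end{itemize}
We may therefore assume \eqref{L}. The same three cases and \eqref{signs} show that (4) is
then equivalent to $bc=1$. By Lemma \ref{lifts} and Proposition \ref{complex}(2), $\pi$ has a
$\s$-self-dual lift, which is distinguished exactly when $bc=1$. Lemma \ref{rigid} now gives
the equivalence of (1), (3) and (4). Finally, (3) implies (2), and (2) implies (1).
\end{proof}

\section{Gamma factors and distinction}\label{S4}

We prove Proposition \ref{direct}, in a form which will also serve in Section \ref{S6}.

\subsection{}
Let $\Phi^\pm,\Psi^\pm$ be the normalised functors of Bernstein and Zelevinsky
(\cite{V1} III.1). We have
\begin{equation}\label{mirab}
\Hom_{P_n^\s}(\Phi^+M,1)\simeq\Hom_{P_{n-1}^\s}(M,1),\qquad
\Hom_{P_n^\s}(\Psi^+\mu,1)=\Hom_{H_{n-1}}(\mu\nu^{1/2},1).
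\end{equation}
The second formula is immediate. For the first, view $\Phi^+M$ as the compactly supported
sections of a sheaf on the non-zero row vectors $v\in F^{n-1}$. An element $u(x)\in U_n$
acts on the stalk at $v$ by $\psi(vx)$. Taking $U_n^\s$-coinvariants thus restricts the
sheaf to $F_0^{n-1}\setminus\{0\}=P_{n-1}^\s\bs H_{n-1}$, and Frobenius reciprocity applies.

For $W\in\Kk_n$ and $0\leq m<n$, put
\[
\La_{n,m}(W)=\int_{N_m^\s\bs H_m}W(h)\,\nu_0(h)^{m+1-n}\,dh,\qquad \La_n=\La_{n,n-1}.
\]
In particular $\La_{n,0}(W)=W(1)$. By \eqref{mirab}, $\La_n$ spans $\Hom_{P_n^\s}(\Kk_n,1)$.
So a cuspidal representation is distinguished if and only if $\La_n$ is $H_n$-invariant on its
Whittaker model. The integral Whittaker functions of an integral cuspidal representation form
a lattice, which reduces to the Whittaker model of its reduction \cite{V3}, and $\La_n$ commutes
with this reduction. This proves Proposition \ref{direct}(1), which is in \cite{KM2} for $p\neq2$.

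\subsection{}
For $0\leq m<n$ we consider the following subgroups of $P_n$:
\[
Y=U_nU_{n-1}\cdots U_{m+2},\qquad
Y'=\left\{\begin{pmatrix}1_m&0\\x&u\end{pmatrix}:
u\in N_{n-m},\ x\text{ has last row }0\right\}.
\]
Let $\Xx\simeq\mathrm M_{n-m-1,m}(F)$ be the subgroup of $Y'$ where $u=1$, and define
$\psi$ on $Y'$ by $\psi(u)$. The map $y\mapsto wy^*w$ is a measure-preserving isomorphism
from $Y'$ to $Y$ which inverts $\psi$. For $m=0$ we have $Y=Y'=N_n$, and formula
\eqref{FY} below is a known inversion formula over $\CC$ (see \cite{LM,AM}).

\begin{lemm}\label{fourier}
Let $W\in\Kk_n$. The function $p\mapsto\La_n(pW)$ has compact support on $P_n^\s\bs P_n$, and
\begin{align}
\int_{Y^\s\bs Y}\La_n(yW)\psi(y)^{-1}dy&=\La_{n,m}(W),\label{FY}\\
\int_{Y'^\s\bs Y'}\La_n(yW)\psi(y)^{-1}dy&=\int_{\Xx}\La_{n,m}(xW)\,dx.\label{FYp}
\end{align}
\end{lemm}

\begin{proof}
We use induction on $n$, the case $n=1$ being trivial. Let $W^-\in\Kk_{n-1}$ be the restriction
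of $\nu^{-1/2}W$ to $P_{n-1}$. For non-zero $v\in F_0^{n-1}$, let $h_v\in H_{n-1}$ have last
row $v$. Separating the last row in the integral defining $\La_n$ gives
\begin{equation}\label{FT}
\La_n(u(x)W)=\int_{F_0^{n-1}}\psi(vx)\varphi_W(v)\,dv,\qquad
\varphi_W(v)=\nu_0(h_v)^{-1}\La_{n-1}\big((h_vW)^-\big).
\end{equation}
The function $\varphi_W$ is locally constant with compact support in $F_0^{n-1}\setminus\{0\}$.

The restriction of $W$ to $G_{n-1}$ is supported in $N_{n-1}\Omega$ with $\Omega$ compact.
Apply the induction hypothesis to the finitely many $(\omega W)^-$ with $\omega\in\Omega$.
It shows that $g\mapsto\La_{n-1}((gW)^-)$ is supported in $P_{n-1}^\s\Omega'$ with $\Omega'$
compact. Hence $\varphi_{gW}=0$ unless $g\in H_{n-1}\Omega'$. There are finitely many $gW$ with
$g\in\Omega'$, and for each of them \eqref{FT} has compact support in $x$ modulo $F_0^{n-1}$.
This proves the first assertion.

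By Hilbert's Theorem 90, $y\mapsto\s(y)^{-1}y$ identifies $Y^\s\bs Y$ with the closed set
$\{y\in Y:\s(y)y=1\}$, and similarly for $Y'$. So the integrands on the left of \eqref{FY} and
\eqref{FYp} have compact support. That on the right of \eqref{FYp} does too, because $N_nG_m\Xx$
is closed in $P_n$.

Both formulas are trivial if $m=n-1$, so let $m\leq n-2$. We give the subscript $1$ to the groups
attached to $(n-1,m)$. We have $Y=U_n\rtimes Y_1$. By Fourier inversion in \eqref{FT}, the integral
over $U_n^\s\bs U_n$ gives $\La_{n-1}(y_1W^-)$ for $y_1\in Y_1$. As
$\La_{n-1,m}(W^-)=\La_{n,m}(W)$, formula \eqref{FY} follows by induction.

Next, $Y'=U'\rtimes Y''$ with $U'=Y'\cap U_n$ and $Y''=Y'\cap G_{n-1}$. Moreover
$Y''=Y'_1\rtimes A$, where $A\simeq F^m$ is the subgroup of $\Xx$ supported in row $n-1$.
Partial Fourier inversion in \eqref{FT} gives, for $y\in Y''$,
\[
\int_{U'^\s\bs U'}\La_n(uyW)\psi(u)^{-1}du=\int_{A^\s}\La_{n-1}\big((ayW)^-\big)\,da .
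\]
Since $Y''^\s=Y_1'^\s A^\s$, the left hand side of \eqref{FYp} equals
\[
\int_A\int_{Y_1'^\s\bs Y_1'}\La_{n-1}\big(y_1(aW)^-\big)\psi(y_1)^{-1}dy_1\,da
=\int_A\int_{\Xx_1}\La_{n,m}(x_1aW)\,dx_1\,da .
\]
These integrands have compact support, since $(aW)^-=0$ for $a$ outside a compact set.
As $\Xx=\Xx_1A$, this is \eqref{FYp}.
\end{proof}

\subsection{}\label{nondeg}
Let $V$ be a representation of $G_n$ of finite length with $\dim V^{(n)}=1$.
Let $\Kk(V)\simeq\Kk_n$ be the bottom piece of its filtration by derivatives.
We call an $H_n$-invariant form on $V$ \emph{non-degenerate} if it is non-zero on $\Kk(V)$.

Let $N^j\subset N_n$ be defined by $\mathrm{val}(u_{ab})\geq-j(b-a)$, and let $e_j$ be the
idempotent attached to $\psi|_{N^j}$, for $j$ large. (Precisely, $e_j$ is the average of
$\psi(u)^{-1}u$ over $N^j$.) As $V/\Kk(V)$ has no $(N_n,\psi)$-coinvariants, any $v\in V$ satisfies
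$e_jv\in\Kk(V)$ for $j$ large. For $W\in\Kk_n$ and $j$ large, \eqref{FY} with $m=0$ shows that
$\La_n(e_jW)$ is $W(1)$ times a power of $p$. Hence:
\begin{equation}\label{crit}
\text{$\lambda$ is non-degenerate if and only if, for some $v$, $\lambda(e_jv)\neq0$ for all large $j$.}
\end{equation}

\subsection{}
Let $\pi$ be a generic representation of $G_n$. Put $V=\Ww(\pi,\psi)$ and $\wt V=\{\wt W:W\in V\}$.
For $0\leq m<n$, set
\[
V_m=\{W\in\Kk(V):w\wt W\in\Kk(\wt V)\}.
\]
This space is stable under $G_mY'$, and it equals $V$ if $\pi$ is cuspidal.

\begin{prop}\label{identity}
Suppose that $\pi$ has a non-degenerate invariant form. Let $\tau$ be a distinguished cuspidal
representation of $G_m$ with $1\leq m<n$. For $W\in V_m$ and $W'\in\Ww(\tau,\psi^{-1})$, both
integrals in \eqref{FE} are Laurent polynomials, and they take the same value at $X=q^{-1/2}$.
If this value is non-zero for some $W,W'$, then $\g(\pi,\tau)=1$.
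\end{prop}

\begin{proof}
Normalise the invariant form $\lambda$ so that $\lambda=\La_n$ on $\Kk(V)$. Since
$\wt{gW}=g^*\wt W$, the form $\wt\lambda(\wt W)=\lambda(W)$ on $\wt V$ is $H_n$-invariant.
So it equals $c\La_n$ on $\Kk(\wt V)$ for some scalar $c$. For $y\in Y'$ we have
$\lambda(yW)=\wt\lambda((wy^*w)\,w\wt W)$. Applying \eqref{FYp} to $W$, and \eqref{FY} for
$\psi^{-1}$ to $w\wt W$, we get
\begin{equation}\label{key}
\int_{\Xx}\La_{n,m}(xW)\,dx=c\,\La_{n,m}(w\wt W),\qquad W\in V_m,\quad 0\leq m<n .
\end{equation}
For $m=0$ this reads $W(1)=c\,W(1)$. For any $W\in V$ and $j$ large, $e_jW$ lies in $V_0$ and has the
same value at $1$ as $W$. Thus $c=1$.

Let now $m\geq1$ and $a=(m+1-n)/2$. For $W\in V_m$, define functions on $G_m$, compactly
supported modulo $N_m$, by
\[
f_1[W](g)=\nu(g)^a\int_\Xx W(gx)\,dx,\qquad f_2[W](g)=\nu(g)^a\,\wt W(gw).
\]
For $g\in G_m$, a change of variable gives
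\begin{equation}\label{equiv}
f_1[gW]=\nu(g)^a\,g f_1[W],\qquad f_2[gW]=\nu(g)^a\,g^*f_2[W].
\end{equation}
Write $\Pp(f)=\int_{N_m^\s\bs H_m}f(h)\,dh$ and $f_i=f_i[W]$. By \eqref{key} applied to $gW$, we have
$\Pp(gf_1)=\Pp(g^*f_2)$ for all $g\in G_m$.

Put $\phi(g)=\La_m(gW')$, a function on $H_m\bs G_m$. The equality $c=1$ for $\tau$ gives
$\La_m(g\wt W')=\phi(g^*)$. By \eqref{FY} for the pair $(m,0)$,
\[
W'(g)=\int_{N_m^\s\bs N_m}\phi(ug)\psi(u)\,du,\qquad
\wt W'(g)=\int_{N_m^\s\bs N_m}\phi((ug)^*)\psi(u)^{-1}du .
\]
Lemma \ref{fourier} also shows that $f_1(g)\phi(g)$ and $f_2(g)\phi(g^*)$ have compact support modulo
$N_m^\s$. We may therefore unfold:
\begin{align*}
I_{n-m-1}(q^{-1/2},W,W')&=\int_{N_m\bs G_m}f_1W'=\int_{H_m\bs G_m}\phi(g)\Pp(gf_1)\,dg,\\
I_0(q^{-1/2},w\wt W,\wt W')&=\int_{N_m\bs G_m}f_2\wt W'=\int_{H_m\bs G_m}\phi(g^*)\Pp(gf_2)\,dg .
\end{align*}
These agree, by the change of variable $g\mapsto g^*$. The last assertion follows from \eqref{FE},
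since $\omega_\tau(-1)=1$.
\end{proof}

Restriction maps $\Kk_n$ onto $\ind_{N_m}^{G_m}\psi$. So if $\pi$ is cuspidal, $f_2[W]$ can be
prescribed arbitrarily, and the common value is not always zero. This proves Proposition \ref{direct}(2).

\section{Complex representations in any characteristic}\label{S5}

\subsection{}
We recall the geometric lemma for the Galois involution (see \cite{Ma}), and indicate why it holds in every
characteristic. The coefficients may lie in any commutative $\ZZ[q^{\pm1/2}]$-algebra.
We write $\mathbf r$ for normalised Jacquet functors.

\begin{lemm}\label{geom}
Let $\pi_i$ be a smooth representation of $G_{n_i}$ for $1\leq i\leq t$, and $n=\sum n_i$.
The restriction of $\pi_1\times\dots\times\pi_t$ to $H_n$ has a finite filtration indexed by the symmetric
matrices $(n_{ij})$ of non-negative integers with row sums $n_i$. The smooth $H_n$-homology of a graded
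piece, and in particular its module of coinvariants, is that of
$\bigotimes_i\mathbf r_{(n_{i1},\dots,n_{it})}(\pi_i)$ for the group
\[
\Big\{(g_{ij})\in\prod G_{n_{ij}}:g_{ji}=\s(g_{ij})\Big\}.
\]
\end{lemm}

\begin{proof}
Let $\mathcal F$ be a flag of type $(n_i)$ with stabiliser $B$. By Galois descent, $\mathcal F$ and
$\s\mathcal F$ are split by a grading $F^n=\bigoplus V_{ij}$ with $\s V_{ij}=V_{ji}$.
So the $H_n$-orbits of flags are classified by the $n_{ij}=\dim V_{ij}$, and we filter by orbits.
The stabiliser $(B\cap\s B)^\s$ has the displayed group as Levi factor. Its unipotent radical maps onto the
unipotent radical defining the Jacquet modules. Its modulus character is the restriction of
$\delta_{B\cap\s B}^{1/2}$. On the Levi factor this equals $\delta_{B'}^{1/2}$, where $B'\subset B$ is given by
the lexicographic order on the pairs $(i,j)$, because $\s$ sends the roots of $B'$ outside $B\cap\s B$ to their
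opposites. Shapiro's lemma finishes the proof.
\end{proof}

The open orbit gives a subrepresentation. The closed orbit, where $(n_{ij})$ is diagonal, gives a quotient.
In particular, a product of distinguished representations is distinguished.

\subsection{}
The next argument is Ok's \cite{Ok}, rewritten with the Bernstein centre.

\begin{proof}[Proof of Proposition \ref{complex}(1)]
By \eqref{pair}, $\g(\pi,\tau)=\pm1$ for every distinguished cuspidal $\tau$ of degree less than $n$.
Assume that this sign is always $1$, and put $m=n-1$.
For an irreducible representation $\tau$ of $G_m$ with cuspidal support $\sum\mu_i$, set
$z(\tau)=\omega_\tau(-1)^{n-1}\prod\g(\pi,\mu_i)$.
This is a regular function of the cuspidal support, so it defines an element $z$ of the Bernstein centre of $G_m$.

If $\tau$ is distinguished, apply Lemma \ref{geom} to a product of cuspidal representations with quotient $\tau$.
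It shows that the cuspidal support of $\tau$ consists of distinguished representations and of pairs
$\mu+\mu^\dagger$. Thus $z(\tau)=1$ by \eqref{pair}.
Now $\mathscr S=C_c^\infty(H_m\bs G_m)$ embeds in the product of its irreducible quotients, which are distinguished.
Indeed it has countable dimension, so the Plancherel decomposition of $L^2(H_m\bs G_m)$ is defined pointwise on it
\cite{Be}. Hence $z$ acts as the identity on $\mathscr S$.

Let $W\in\Ww(\pi,\psi)$. Define $f,f'\in\ind_{N_m}^{G_m}\psi$ by $f(g)=W(g)$ and $f'(g)=\wt W(w_mg^*)$.
Let $z^\vee$ be the central element $\tau\mapsto z(\tau^\vee)$. By \eqref{FE}, $f'-z^\vee f$ is orthogonal to
$\Ww(\tau,\psi^{-1})$ for all generic $\tau$. So it is zero (\cite{JPSS1} Lemma 3.2). The pairing
\[
(f,\varphi)\mapsto\int_{H_m\bs G_m}\Pp(gf)\varphi(g)\,dg
\]
between $\ind_{N_m}^{G_m}\psi$ and $\mathscr S$ is invariant, whence $\Pp(z^\vee f)=\Pp(f)$.
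This says that $\La_n(\wt W)=\La_n(W)$. So $\La_n$ is invariant under $P_n^\s$ and its transpose.
These groups generate $H_n$, and $\pi$ is distinguished.
\end{proof}

\subsection{}
We turn to the two remaining assertions.

\begin{proof}[Proof of Proposition \ref{complex}(2) and (3)]
In characteristic $0$, these are \cite{GR} Theorem 6.2 and \cite{GGP} Proposition 5.2.
Let $F$ have characteristic $p$. We abbreviate $\e(1/2,V,\psi)$ to $\e(V)$, and we use two results.
\begin{itemize}
\item For any $N$, there is a field $F_0'$ of characteristic $0$ and an isomorphism
$\We_{F_0}/\In_{F_0}^N\simeq\We_{F'_0}/\In_{F'_0}^N$ preserving the ramification filtrations and the local
constants (\cite{De}, see 3.7.1).
\item If $V$ is virtual of dimension $0$ and determinant $1$, and $\tau$ is irreducible of slope greater than twice
every slope of $V$, then $\e(V\otimes\tau)=1$ (\cite{DH} Theorem 4.6).
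\end{itemize}
For $N$ large, $F/F_0$ corresponds to a quadratic extension $F'/F_0'$. Representations of slope less than $N$
then transfer, with their slopes and signs. If $V$ has dimension $0$ and determinant $1$, then $\e(V)$ does not
depend on $\psi$ and is unchanged by induction to $\We_{F_0}$, so it is preserved by the transfer.

Assertion (3) holds for a character $\chi$ trivial on $F_0^\times$, as in \cite{FQ}. Indeed Tate's integral at $1/2$ is
$\int_{F^\times/F_0^\times}\chi(g)|g|^{1/2}\int_{F_0}\Phi(ag)\,da\,dg$, and Poisson's formula gives
$\int_{F_0}\widehat\Phi(ag^{-1})\,da=|g|\int_{F_0}\Phi(ag)\,da$.
For a general $V$, put $V_\circ=\det V\oplus1^{\dim V-1}$, which is conjugate-orthogonal, and transfer
$V-V_\circ$ to $F'$. This proves (3).

We prove (2) by induction on $n$, the case $n=1$ being clear. Let $\phi$ be the parameter of $\pi$.
If $\sgn(\pi)=1$, then (3) and the induction hypothesis give $\g(\pi,\tau)=1$ for all distinguished cuspidal $\tau$
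of smaller degree. So $\pi$ is distinguished by (1).

Suppose that $\pi$ is distinguished and $\sgn(\pi)=-1$. Then $\det\phi$ is trivial on $F_0^\times$, so $\phi_\circ$ is
conjugate-orthogonal. Choose $N$ greater than twice the slope of $\phi$, and transfer $\phi$ to $\phi'$.
Over $F'$, assertions (1) and (2) give an irreducible conjugate-orthogonal $\tau'$ of dimension less than $n$ with
$\e(\phi'\otimes\tau')=-1$. By (3), we have $\e((\phi'-\phi'_\circ)\otimes\tau')=-1$. So the slope of $\tau'$ is at most
twice that of $\phi'$, and $\tau'$ transfers back to some $\tau$ with $\e((\phi-\phi_\circ)\otimes\tau)=-1$.
By (3) again, $\e(\phi\otimes\tau)=-1$. But $\tau$ is the parameter of a distinguished representation by induction.
This contradicts Proposition \ref{direct}(2).
\end{proof}

\section{The second main result}\label{S6}

Here $\ell\neq p$ is arbitrary. We also allow $R=\CC$, with $e(\rho)=f(\rho)=\infty$.
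For a segment $\Delta=[\rho\nu^a,\rho\nu^b]$ of length less than $f(\rho)$, write $\St(\Delta)$ for the associated
generic representation. We use the following facts from \cite{MS1} \S7.
The representation $\St(\Delta)$ is a quotient of $\rho\nu^a\times\dots\times\rho\nu^b$. Its non-zero Jacquet modules
are the $\St(\Delta_1)\otimes\dots\otimes\St(\Delta_t)$, where $\Delta$ is cut into consecutive pieces starting from its
right end. It is a quotient of the product of these pieces in increasing order, and embeds in their product in
decreasing order.

\subsection{}
We need two constructions of invariant forms. The first follows the method of Blanc and Delorme \cite{BD}.
The second is the analogue of the stability of $\mathscr C(H)$ under induction in \cite{KMS2}.

\begin{lemm}\label{open}
Let $\tau$ be irreducible, and let $\tau'$ be distinguished of finite length, possibly of degree $0$.
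Then $\tau\times\tau'\times\tau^\dagger$ is distinguished.
\end{lemm}

\begin{proof}
Let $\mathcal A=R[X^{\pm1}]$, let $\chi=X^{\mathrm{val}\det}$, and apply Lemma \ref{geom} to
$\Pi=\tau\chi\times\tau'\times\tau^\dagger\chi^{-1}$. The coinvariants of the open piece form a non-zero free
$\mathcal A$-module. For any other orbit, one of $n_{11},n_{12},n_{23},n_{33}$ is non-zero. The corresponding factor of the
group has a central element which acts by $X^d$, with $d\neq0$, times an invertible operator algebraic over $R$.
Central elements act trivially on homology, so a non-zero polynomial kills the homology of this piece.
Hence $\Pi_{H_n}$ contains a non-zero free submodule, with quotient killed by a non-zero polynomial.
Multiplication by this polynomial maps $\Pi_{H_n}$ onto a non-zero free module.
So its fibre at $X=1$ is non-zero.
\end{proof}

\begin{lemm}\label{closed}
If the generic representation $\delta$ has a non-degenerate invariant form $\lambda_0$, then
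$\delta\times\dots\times\delta$ has one too.
\end{lemm}

\begin{proof}
Induce from the lower parabolic subgroup $B^-$. Let $M$ be its Levi factor and $U$ the upper unipotent radical.
Put $\lambda_M=\lambda_0\otimes\dots\otimes\lambda_0$, and consider the closed orbit form
$\lambda(f)=\int_{(B^-)^\s\bs H_n}\lambda_M(f(h))\,dh$.
Take $v$ as in \eqref{crit}, and a compact open subgroup $U^0$ of $U\cap\ker\psi$.
Let $f$ be supported on $B^-U^0$, with value $v\otimes\dots\otimes v$ on $U^0$.
Write $U^j=U\cap N^j$, so that $N^j=(M\cap N^j)U^j$. For $j$ large, $e_jf$ is supported on $B^-U^j$, and
\[
(e_jf)(u)=\psi(u)\,[U^j:U^0]^{-1}\,e_jv\otimes\dots\otimes e_jv,\qquad u\in U^j .
\]
As $\psi$ is trivial on $U^\s$, the scalar $\lambda(e_jf)$ is a non-zero multiple of a power of $\lambda_0(e_jv)$.
We conclude by \eqref{crit}.
\end{proof}

\subsection{}
Let $\rho$ be a $\s$-self-dual cuspidal representation of $G_k$ with $f(\rho)>2$. There is an exact sequence
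\[
0\to\St_2(\rho)\to\Pi=\rho\nu^{1/2}\times\rho\nu^{-1/2}\to Z_2(\rho)\to0
\]
with $Z_2(\rho)$ irreducible, and it splits if $e(\rho)=1$. The representation $\Pi$ is distinguished by Lemma \ref{open}.
As representations of $P_{2k}$, with $V=\St_2(\rho)$, we have
\begin{equation}\label{deriv}
Z_2(\rho)=(\Phi^+)^{k-1}\Psi^+(\rho\nu^{-1/2}),\qquad V/\Kk(V)=(\Phi^+)^{k-1}\Psi^+(\rho\nu^{1/2}).
\end{equation}
By \eqref{mirab}, a non-zero invariant form on $V$ is non-degenerate unless $\rho\nu$ is distinguished.

\begin{lemm}\label{two}
\begin{enumerate}
\item If $\rho$ is not distinguished, then $\St_2(\rho)$ is distinguished.
\item If $\rho$ is distinguished and $e(\rho)\geq3$, then $\St_2(\rho)$ is not distinguished.
\item If $\rho$ is distinguished, $e(\rho)=1$ and $\rho\nu^{1/2}$ is not distinguished, then $\St_2(\rho)$ is not distinguished.
\end{enumerate}
\end{lemm}

\begin{proof}
(1) By \eqref{mirab} and \eqref{deriv}, $Z_2(\rho)$ is not distinguished, whereas $\Pi$ is.

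(2) Suppose that $\St_2(\rho)$ is distinguished. Its invariant form is non-degenerate, as $\rho\nu$ is not $\s$-self-dual.
We apply Proposition \ref{identity} with $n=2k$, $m=k$ and $\tau=\rho^\vee$, so that $a=(1-k)/2$.
The bilinear form $\beta(W,W')=I_0(q^{-1/2},w\wt W,\wt W')$ is defined and non-zero on the space $V'$ of those $W$ with
$w\wt W\in\Kk(\wt V)$. It is $(Y',\psi)$-equivariant in $W$, and $\beta(gW,gW')=\nu(g)^a\beta(W,W')$ by \eqref{equiv}.
If it vanished for all $W\in V_k=V'\cap\Kk(V)$, then $\rho\nu^a$ would be a subquotient of $(V/\Kk(V))_{Y',\psi}$.

For any smooth representation $M$ of $P_n$, we have $M_{Y',\psi}\simeq M_{Y,\psi}\otimes\nu^{m+1-n}$.
To see this, use the notation of the proof of Lemma \ref{fourier}. The module $M_{U',\psi}$ is the space of sections of a
sheaf on the vectors $(x,0,\dots,0,1)$ with $x\in F^m$, and $A$ permutes these simply transitively. So it is compactly
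induced from the representation $M_{U_n,\psi}$ of $G_mY_1'$ to $G_mY''$. Hence
$M_{Y',\psi}\simeq(M_{U_n,\psi})_{Y_1',\psi}\otimes\nu^{-1}$, and the formula follows by induction.

By \eqref{deriv} we have $(V/\Kk(V))_{Y,\psi}=\rho\nu^{(k+1)/2}$, so that $(V/\Kk(V))_{Y',\psi}=\rho\nu^{a+1}$.
As $\rho\nu\not\simeq\rho$, the form $\beta$ does not vanish on $V_k$. Proposition \ref{identity} gives
$\g(\St_2(\rho),\rho^\vee)=1$.

On the other hand, let $\wt\rho$ be a distinguished lift of $\rho$, or $\rho$ itself if $R=\CC$.
Then $L(X,\wt\rho,\wt\rho^{\,\vee})=(1-X^t)^{-1}$, where $t$ is the number of unramified characters fixing $\wt\rho$.
We have $q^t\neq1$ in $R$ since $\rho\nu\not\simeq\rho$. With $T=q^{1/2}X$, multiplicativity gives
\[
\g(X,\St_2(\rho),\rho^\vee)=\e(T)\,\e(q^{-1}T)\,
\frac{1-T^t}{1-q^{-t}T^{-t}}\cdot\frac{1-q^{-t}T^t}{1-T^{-t}},
\]
where $\e$ comes from the pair $(\wt\rho,\wt\rho^{\,\vee})$. By \eqref{pair}, the value at $T=1$ is $-1$.
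This is a contradiction, since $f(\rho)>2$ excludes $\ell=2$.

(3) By Theorem \ref{A}, $\rho$ has a distinguished lift $\wt\rho$. By (2), a non-zero invariant form $\lambda$ on
$\wt\Pi=\wt\rho\nu^{1/2}\times\wt\rho\nu^{-1/2}$ vanishes on $\St_2(\wt\rho)$.
We may realise $\wt\rho$, $\wt\Pi$ and $\lambda$ over a finite extension of $\mathbb Q_\ell$. Let $\mathcal L\subset\wt\Pi$
be induced from a finitely generated admissible lattice in $\wt\rho$, and apply Lemma \ref{geom} to it.
The coinvariants of the open piece are finitely generated. Those of the closed piece are killed by $q_0^k-1$, through the
action of the centre. So $\lambda$ is bounded on $\mathcal L$. After rescaling, it reduces to a non-zero invariant form on
$\Pi$ which vanishes on $\St_2(\rho)$. By Lemma \ref{geom}, the invariant forms on $\Pi$ form a space of dimension at most
$1$, because $\rho\nu^{1/2}$ is not distinguished. So the direct summand $\St_2(\rho)$ is not distinguished.
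\end{proof}

\subsection{}
We now treat segments of any length.

\begin{proof}[Proof of Theorem \ref{B}(2)]
The representation $\St_a(\rho)$ is $\s$-self-dual if and only if $\rho$ is, so we assume this, and that $a\geq2$.
Put $\rho_i=\rho\nu^{i-(a+1)/2}$, and write $\St[i,j]$ for the representation attached to $[\rho_i,\rho_j]$.
Thus $\rho_1^\dagger=\rho_a$ and $\St[2,a-1]=\St_{a-2}(\rho)$.
Since $\St_a(\rho)$ is a quotient of $\rho_1\times\St[2,a]$, Lemma \ref{geom} gives, for $a\geq3$:
\begin{equation}\label{descent}
\text{if $\St_a(\rho)$ is distinguished and $\rho_1$ is not, then $\St_{a-2}(\rho)$ is distinguished.}
\end{equation}

\emph{Suppose that $e(\rho)=1$.} All the $\rho_i$ are isomorphic, to $\rho$ if $a$ is odd and to $\rho\nu^{1/2}$ if $a$ is even.
If $\rho_1$ is distinguished, then $\rho_1\times\dots\times\rho_1$ has a non-degenerate form by Lemma \ref{closed}.
Its subrepresentation $\St_a(\rho)$ contains the bottom piece $\Kk$, so it is distinguished.
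If $a$ is even and $\rho$ is not distinguished, then $\St_2(\rho)$ has a non-degenerate form by Lemma \ref{two}(1).
The same argument then applies to $\St_a(\rho)\subset\St_2(\rho)\times\dots\times\St_2(\rho)$.
Conversely, suppose that $\St_a(\rho)$ is distinguished and $\rho_1$ is not. By \eqref{descent}, $a$ is even and $\St_2(\rho)$
is distinguished. So $\rho$ is not distinguished, by Lemma \ref{two}(3).

\emph{Suppose that $a<e(\rho)$.} The $\rho_i$ are supercuspidal and distinct, so neither $\rho_1$ nor $\rho_a$ is $\s$-self-dual.
In view of \eqref{descent} and Lemma \ref{two}, it remains to prove the following: if $a\geq3$ and $\St_{a-2}(\rho)$ is
distinguished, then so is $\St_a(\rho)$.

By Lemma \ref{open}, $\rho_1\times\St[2,a-1]\times\rho_a$ is distinguished. Let $J$ be the kernel of
$\rho_1\times\St[2,a-1]\to\St[1,a-1]$. A constituent of the form $\mu\otimes\rho_1$ occurs only once in the Jacquet module of
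$\rho_1\times\St[2,a-1]$, and it occurs in that of the quotient. By Lemma \ref{geom}, $J\times\rho_a$ is therefore not distinguished.
So $\St[1,a-1]\times\rho_a$ has a distinguished, hence $\s$-self-dual, irreducible subquotient $\delta$.

As $a<e(\rho)$, the cuspidal support of $\delta$ is $\rho_1+\dots+\rho_a$. In each constituent of its minimal Jacquet module,
$\rho_{a-1},\dots,\rho_1$ appear in this order. Now $\dagger$ reverses the order of the factors and sends $\rho_i$ to
$\rho_{a+1-i}$. So $\rho_a,\dots,\rho_2$ also appear in this order. Since $a\geq3$, the constituent is
$\rho_a\otimes\dots\otimes\rho_1$. It occurs only once for $\St[1,a-1]\times\rho_a$, and it belongs to $\St_a(\rho)$.
Thus $\delta=\St_a(\rho)$.
\end{proof}

\subsection{}
The combinatorial step in the last proof is that of the complex case \cite{Ma,Gu}.

\begin{proof}[Proof of Theorem \ref{B}(1)]
The product is irreducible, so its factors can be reordered. If the involution exists, the product has the form
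$\tau\times\tau'\times\tau^\dagger$, where $\tau'$ is a product of distinguished representations. So it is distinguished by
Lemma \ref{open}.

Conversely, suppose that the product is distinguished, and write $\delta_i=\St(\Delta_i)$. The multiset of the $\Delta_i$ is
stable under $\dagger$. For any order of the factors, Lemma \ref{geom} cuts each $\Delta_i$, starting from its right end, into
possibly empty pieces $\Delta_{i1},\dots,\Delta_{it}$. They satisfy $\Delta_{ji}=\Delta_{ij}^\dagger$, and $\St(\Delta_{ii})$ is
distinguished.

Consider a cycle $\{\rho\nu^i\}$. If $e(\rho)=1$, it carries at most one of the segments, since any two would be linked.
If $e(\rho)>1$, the segments do not cover it: a segment containing the successor of a longest segment would be linked to it.
So the union of the segments splits into maximal runs of consecutive cuspidal representations, and $\dagger$ permutes these runs.
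The segments in two runs exchanged by $\dagger$ are paired. A stable run with $e(\rho)=1$ carries a single $\Delta_i$, which equals
$\Delta_{ii}$, so $\delta_i$ is distinguished.

Identify any other stable run with an interval of $\ZZ$ or $\frac12+\ZZ$ on which $\dagger$ acts by $x\mapsto-x$. Its segments only
exchange pieces among themselves. Choose the order so that they are numbered by decreasing right end, and then by increasing length.
Let $\Delta_{1j}=[x,y]$ be the first non-empty piece of $\Delta_1$. Then $y$ is the largest right end, so $-y$ is the smallest left end.
The piece $\Delta_{j1}=[-y,-x]$ is the first piece of $\Delta_j$, hence it is all of $\Delta_j$. By symmetry $[x,y]$ is one of the
segments, and by minimality it is $\Delta_1$. So either $j\neq1$ and $\delta_j\simeq\delta_1^\dagger$, or $j=1$ and $\delta_1$ is
distinguished. Remove the indices $1$ and $j$, and conclude by induction.
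\end{proof}

\section{A counterexample for inner forms}\label{S7}

M\'inguez and S\'echerre \cite{MS2} found that a cuspidal $\flb$-representation of an inner form need not lift. We show that such a
representation can be distinguished.

\begin{prop}
Let $F_0=\mathbb Q_3$, $F=F_0(\sqrt3)$ and $\ell=7$. Let $D_0$ be a central division $F_0$-algebra of degree $3$, and
$D=D_0\otimes_{F_0}F$. There is a $\GL_2(D_0)$-distinguished cuspidal $\flb$-representation of $\GL_2(D)$ which has no lift to $\qlb$.
\end{prop}

\begin{proof}
The algebra $D$ is a division algebra with residue field $\mathbb F_{27}$, on which $\s$ acts trivially. Its uniformiser
$\varpi=\sqrt3\,\varpi_{D_0}^{-1}$ satisfies $\s(\varpi)=-\varpi$. The group $J=\varpi^\ZZ\GL_2(\mathcal O_D)$ acts on
$\mathbb P^1(\mathbb F_{27})$, with $\varpi$ acting through a generator of the Galois group of $\mathbb F_{27}$.
Let $V$ be the space of $\flb$-valued functions on $\mathbb P^1(\mathbb F_{27})$ with sum zero, modulo the constants. As $7$ divides $28$,
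this is an irreducible cuspidal representation of $\GL_2(\mathbb F_{27})$ of dimension $26$.
Twist the action of $J$ by the character which is trivial on $\GL_2(\mathcal O_D)$ and sends $\varpi$ to $-1$.
Then $\pi=\ind_J^{\GL_2(D)}V$ is irreducible and cuspidal, and $V$ is its space of vectors fixed by
$K_1=1+\mathrm M_2(\varpi\mathcal O_D)$ \cite{MS2}.

Let $H$ be the group of fixed points of $g\mapsto d\s(g)d^{-1}$, where $d=\diag(1,-1)$. It is conjugate to $\GL_2(D_0)$ by
$\diag(1,\sqrt3)$. The group $J\cap H$ is generated by $\varpi w_2$ and by elements of $\GL_2(\mathcal O_D)$ with diagonal reduction.
It therefore fixes the linear form $f\mapsto f(0)-f(\infty)$ on $V$. By Mackey's formula, $\pi$ is distinguished.

Suppose that $\pi$ has a lift. Its $K_1$-fixed vectors form a lift of $V$ which is stable under the Galois group of $\mathbb F_{27}$.
This lift is cuspidal, attached to a regular character $\xi$ of $\mathbb F_{3^6}^\times$ with trivial reduction. As $3^6-1=7\cdot104$,
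the character $\xi$ has order $7$. Galois stability requires $\xi^3\in\{\xi,\xi^{27}\}$, which is impossible.
\end{proof}

\end{document}
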